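# A short proof of the Bartsch–Guo theorem on multi-bubble solutions with a Hardy term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Guo showed that stable critical points of an explicit function $f_k$ give nodal multi-bubble solutions of a slightly subcritical problem with a Hardy term. We give a short, self-contained proof from one contraction argument and one Pohozaev identity. It needs no energy expansion and no linear theory for the Hardy bubble. We also prove their results on $f_k$ in the ball.

## 1. Results

Let $N\ge7$, $n=\frac{N-2}2$ and $p=2^*-1=\frac{N+2}{N-2}\in(1,2)$. Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{N-2}$. Let $\Omega\ni0$ be a bounded domain invariant under rotations of $x'$ and under $x''\mapsto-x''$. We consider
$$-\Delta u-\mu\frac{u}{|x|^2}=|u|^{p-1-\varepsilon}u,\qquad u\in H^1_0(\Omega),\tag{1}$$
as $\varepsilon\to0^+$, assuming throughout that
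$$\mu=\mu_\varepsilon=o\big(\varepsilon^{\frac{N-4}{N-2}}\big).\tag{2}$$
This includes $\mu=\mu_0\varepsilon^\alpha$ for every $\alpha>\frac{N-4}{N-2}$.

Put $C_0=(N(N-2))^{n/2}$, $U(y)=C_0(1+|y|^2)^{-n}$ and $\theta=\sqrt{1-\mu/n^2}$. The standard bubble and the Hardy bubble are
$$U_{\delta,\xi}(x)=\delta^{-n}U\Big(\frac{x-\xi}\delta\Big),\qquad V_{\mu,\sigma}(x)=C_0\Big(\frac{\theta\sigma}{\sigma^2|x|^{1-\theta}+|x|^{1+\theta}}\Big)^n .$$
Let $G(x,y)=|x-y|^{-2n}-H(x,y)$ be the Dirichlet Green function of $\Omega$. Put $b_1=\frac12C_0\int U^p$ and $b_2=\frac1{2^*}\int U^{2^*}$. For $k\ge2$, with signs $s_0=1$ and $s_1=\dots=s_k=-1$, define
$$\Psi(\lambda,\xi)=b_1\Big(\sum_{i=0}^k\lambda_i^{2n}H(\xi_i,\xi_i)-\sum_{i\ne j}s_is_j\lambda_i^n\lambda_j^nG(\xi_i,\xi_j)\Big)-nb_2\sum_{i=0}^k\log\lambda_i .$$

Let $R_k$ rotate $x'$ by $2\pi/k$, and let $I=\{t>0:(t,0,\dots,0)\in\Omega\}$. For $q=(\lambda_0,\lambda_1,t)\in(0,\infty)^2\times I$, let $f_k(q)$ be the value of $\Psi$ at the configuration
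$$\xi_0=0,\qquad \xi_i=\xi_i(t)=R_k^{i-1}(t,0,\dots,0),\qquad\lambda_i=\lambda_1\quad(1\le i\le k).$$
For $k=2,3$ this is the function of [BG2]. A critical point is *stable* if it is isolated and has nonzero local degree.

Let $\Gamma$ be the group generated by $R_k$, the reflection $x_2\mapsto-x_2$, and all orthogonal maps of $x''$ that preserve $\Omega$. The reflection preserves $\Omega$ because it preserves $|x'|$.

**Theorem 1.** *Let $q^*$ be a stable critical point of $f_k$. For all small $\varepsilon>0$, problem (1) has a pair of $\Gamma$-invariant solutions $\pm u_\varepsilon$ with*
$$u_\varepsilon=V_{\mu,\sigma_\varepsilon}-\sum_{i=1}^kU_{\delta_\varepsilon,\xi_i(t_\varepsilon)}+o(1)\ \text{ in }H^1(\Omega),\qquad\Big(\frac{\sigma_\varepsilon}{\varepsilon^{1/(N-2)}},\frac{\delta_\varepsilon}{\varepsilon^{1/(N-2)}},t_\varepsilon\Big)\to q^*.\tag{3}$$

**Theorem 2.** *Let $\Omega$ be the unit ball. Suppose $k=2$, or $k=3$ and $N\ge13$. Then $f_k$ has exactly two critical points, both nondegenerate: a local minimum and a mountain pass point of Morse index one. Hence (1) has two families of solutions $\pm u_\varepsilon$ as in (3), radial in $x''$.*

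**Theorem 3.** *If solutions invariant under $R_k$ and $x''\mapsto-x''$ satisfy (3) for some $q^*\in(0,\infty)^2\times I$, then $\nabla f_k(q^*)=0$. In the unit ball no such family exists for $k\ge4$.*

### Previous work

Theorem 1, for $k=2,3$ and $\mu=\mu_0\varepsilon^\alpha$, is the main theorem of Bartsch and Guo [BG2, Theorem 1.1]. Their proof imports the following from the 31-page paper [BG1]:

- the spectral analysis of the Hardy bubble;
- a Lyapunov–Schmidt reduction around its projection, with $C^1$ dependence on the parameters;
- the fact that critical points of the reduced energy give solutions;
- a $C^1$ expansion of that energy.

Theorems 2 and 3 contain [BG2, Theorem 1.2 and Proposition 1.4]. The separate Theorem 1.6 of [BG2], on a configuration with alternating signs, is not considered here.

For $\mu=0$ in the ball, Bartsch, D'Aprile and Pistoia [BDP] found the two critical points of $f_2$. Rago, Vaira and Wu [RVW] recently proved the exact count, nondegeneracy, the sharp threshold $N=13$ for $k=3$, and nonexistence for $k\ge4$. They too pass from $f_k$ to solutions by quoting a reduction and a $C^1$ energy expansion. The statements about $f_k$ in the ball are therefore known. We prove them so that the paper is self-contained.

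### What is new

The contribution is the proof of Theorem 1 in Section 2, which uses none of the four ingredients above. It rests on two observations.

1. The crude remainder bound $o(\sqrt\varepsilon)$ suffices. It identifies $u/\sqrt\varepsilon$ away from the bubbles, and a Pohozaev identity then produces $\nabla f_k$ as a residue.
2. Since $\mu=o(\sqrt\varepsilon)$, this accuracy is reached with a *standard* bubble at the origin. By symmetry, only the dilation identity is needed there, and the scale-invariant Hardy term contributes no volume term to it.

The same proof covers all $k\ge2$ and all $\mu$ satisfying (2), of either sign.

Apart from textbook tools, we use one classical fact [R, BE].

> **Nondegeneracy of $U$.** The solutions $v\in\dot H^1(\mathbb R^N)$ of $-\Delta v=pU^{p-1}v$ are the linear combinations of $Z_0=y\cdot\nabla U+nU$ and $Z_l=\partial_lU$, $1\le l\le N$.

Several devices are borrowed. Removing multipliers by local Pohozaev identities is an idea of Peng, Wang and Yan [PWY]. Evaluating such identities on a Green function limit is classical in blow-up analysis; see [H]. Lemma 4 combines Schmidt's device of adding a finite-rank operator with the usual compactness argument; see [MP] for the latter.

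## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the Dirichlet norm and $\|\cdot\|_*$ for the norm of $H^{-1}(\Omega)$. Functions in $H_0^1(\Omega)$ are extended by zero. Put
$$g_\varepsilon(s)=|s|^{p-1-\varepsilon}s,\qquad S(u)=-\Delta u-\mu|x|^{-2}u-g_\varepsilon(u).$$
Fix a small closed ball $K$ centred at $q^*$. Choose $r>0$ so that, for all $q\in K$, the balls $B_i=B(\xi_i,2r)$ have disjoint closures in $\Omega$. All estimates are uniform in $q\in K$.

### Step 1. The approximate solution

Let $\delta_i=\lambda_i\varepsilon^{1/(N-2)}$, so that $\delta_i^n=\lambda_i^n\sqrt\varepsilon$. Put $U_i=U_{\delta_i,\xi_i}$, and define $W=W_q\in H^1_0(\Omega)$ by $-\Delta W=\sum s_iU_i^p$.

Away from $\xi_i$ we have $U_i=C_0\lambda_i^n\sqrt\varepsilon\,|x-\xi_i|^{-2n}+o(\sqrt\varepsilon)$ in $C^1$. Hence
$$W=\sum_is_i\big(U_i-C_0\lambda_i^n\sqrt\varepsilon\,H(\cdot,\xi_i)\big)+o(\sqrt\varepsilon)\quad\text{in }L^\infty(\Omega)\text{ and in }C^1_{\rm loc}(\Omega),\tag{4}$$
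because the error is harmonic with boundary values $o(\sqrt\varepsilon)$. In particular,
$$W=\bar U+O(\sqrt\varepsilon)\ \text{ in }L^\infty(\Omega),\qquad\text{where }\bar U=\sum_is_iU_i\mathbf 1_{B_i}.\tag{5}$$

### Step 2. Solving the equation up to three coefficients

The rescaling $T_iv(y)=\delta_i^nv(\xi_i+\delta_iy)$ is an isometry of $\dot H^1$. Fix a nonzero radial function $0\le\zeta\in C_c^\infty(\mathbb R^N)$ and put $e_l=\zeta Z_l/\int\zeta Z_l^2$. By parity, $(\int e_lZ_j)_{0\le l,j\le N}$ is the identity matrix. Define
$$e_{il}(x)=\delta_i^{-n-2}e_l\Big(\frac{x-\xi_i}{\delta_i}\Big),\qquad Q\phi=\sum_{i=0}^k\sum_{l=0}^N\Big(\int e_{il}\phi\Big)e_{il}.$$
Then $\int e_{il}\phi=\int e_l\,T_i\phi$, and $Q$ commutes with $\Gamma$. For small $\varepsilon$, the support of $e_{il}$ lies in $B(\xi_i,r)$.

**Lemma 4.** *For small $\varepsilon$, the operator $L=-\Delta-p|\bar U|^{p-1}+Q:H_0^1\to H^{-1}$ has a uniformly bounded inverse.*

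*Proof.* As $L$ is symmetric, it suffices to prove $\|L\phi\|_*\ge c\|\phi\|$. Suppose instead that $\|\phi\|=1$ and $\|L\phi\|_*\to0$ along a sequence with $\varepsilon\to0$ and $q\in K$. Pass to a subsequence with $T_i\phi\rightharpoonup v_i$ in $\dot H^1$. Testing $L\phi$ with $T_i^{-1}\psi$, for $\psi\in C_c^\infty$, gives
$$-\Delta v_i-pU^{p-1}v_i+\sum_l\Big(\int e_lv_i\Big)e_l=0 .$$
Testing this with $Z_l$ gives $\int e_lv_i=0$ for all $l$. By nondegeneracy, $v_i$ is then a combination of the $Z_l$, and so $v_i=0$.

By Rellich's theorem, $(T_i\phi)^2\rightharpoonup0$ in $L^{N/(N-2)}$. Since $U^{p-1}\in L^{N/2}$, we get $\int|\bar U|^{p-1}\phi^2\to0$. As $Q\ge0$, this gives $\langle L\phi,\phi\rangle\ge1-o(1)$, a contradiction. ∎

**Lemma 5.** *There is $\eta>0$ such that, for small $\varepsilon$, the equation $S(W+\phi)+Q\phi=0$ has exactly one solution with $\|\phi\|\le\eta$. It is $\Gamma$-invariant and continuous in $q$, and $\|\phi\|=o(\sqrt\varepsilon)$.*

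*Proof.* The Hardy and Sobolev inequalities give
$$\big\||x|^{-2}v\big\|_*\le C\|v\|,\qquad\|f\|_*\le C\|f\|_{L^{2^*/p}},\qquad\|av\|_*\le C\|a\|_{L^{N/2}}\|v\|.$$
In particular $\|W\|\le C$. Since $|W|\le C\varepsilon^{-1/2}$, the mean value theorem in the exponent gives
$$|g^{(j)}_\varepsilon(W)-g^{(j)}_0(W)|\le C\varepsilon|\log\varepsilon|\,(1+|W|^{p-j}),\qquad j=0,1.\tag{6}$$
By (5),
$$\Big|\sum s_iU_i^p-g_0(W)\Big|\le C\sqrt\varepsilon\,|\bar U|^{p-1}+C\varepsilon^{p/2}.$$
The function $\bar U$ is bounded in $L^{2^*}$ and tends to zero in measure, so $|\bar U|^{p-1}\to0$ in $L^{2^*/p}(\Omega)$. Since $\frac{N-4}{N-2}>\frac12$, we conclude that
$$\|S(W)\|_*\le o(\sqrt\varepsilon)+C\varepsilon|\log\varepsilon|+C|\mu|=o(\sqrt\varepsilon).\tag{7}$$

Next, because $p<2$,
$$|g_\varepsilon'(W+\phi)-g'_\varepsilon(W)|\le p|\phi|^{p-1-\varepsilon},\qquad|g_0'(W)-g_0'(\bar U)|\le C\varepsilon^{(p-1)/2}.$$
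Together with (6), this shows that for $\|\phi\|\le\eta\le1$ the operator
$$S'(W+\phi)+Q-L=g_0'(\bar U)-g_\varepsilon'(W+\phi)-\mu|x|^{-2}$$
from $H_0^1$ to $H^{-1}$ has norm at most $C\eta^{(p-1)/2}+o(1)$.

So, for a small fixed $\eta$, the map $\phi\mapsto\phi-L^{-1}(S(W+\phi)+Q\phi)$ is $\frac12$-Lipschitz on $\{\|\phi\|\le\eta\}$. By (7) it moves $0$ by $o(\sqrt\varepsilon)$, and it is continuous in $q$. The contraction principle gives existence, uniqueness, continuity and the bound. Invariance follows from uniqueness. ∎

Thus $u=W+\phi$ satisfies
$$S(u)=E:=\sum c_{il}e_{il},\qquad c_{il}=-\int e_{il}\phi .$$
The vector $(c_{01},\dots,c_{0N})$ is fixed by $\Gamma$, so it vanishes. The vector $(c_{11},\dots,c_{1N})$ is fixed by $x_2\mapsto-x_2$ and $x''\mapsto-x''$, so only $c_{11}$ can be nonzero. The terms with $i\ge2$ are rotated copies of those with $i=1$. Hence $u$ solves (1) once $c_{00}=c_{10}=c_{11}=0$.

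To detect this, define
$$P_{i0}=\int_{B_i}E\,\big((x-\xi_i)\cdot\nabla u+nu\big)\quad(i=0,1),\qquad P_{11}=\int_{B_1}E\,\partial_1u .$$
By (4) and Lemma 5, $T_iu\to s_iU$ in $H^1_{\rm loc}$. Changing variables therefore gives
$$P_{00}=(1+o(1))\,c_{00},\qquad\begin{pmatrix}P_{10}\\ \delta_1P_{11}\end{pmatrix}=-(\mathrm{Id}+o(1))\begin{pmatrix}c_{10}\\c_{11}\end{pmatrix}.$$
So, for small $\varepsilon$,
$$u\text{ solves (1)}\iff P_{00}=P_{10}=P_{11}=0.\tag{8}$$

### Step 3. The Pohozaev identity

**Lemma 6.** *The continuous maps $M_\varepsilon(q)=-\varepsilon^{-1}\big(P_{00}/\lambda_0,\ kP_{10}/\lambda_1,\ kP_{11}\big)$ converge to $\nabla f_k$ uniformly on $K$.*

*Proof.* Each of the three integrals has the form $P=\int_{B_i}E\,Du$ with $Du=X\cdot\nabla u+\kappa nu$. For a dilation, $X=x-\xi_i$ and $\kappa=1$. For the translation, $X=(1,0,\dots,0)$ and $\kappa=0$.

The equation $S(u)=E$ is subcritical, so $u\in C^2(\Omega\setminus\{0\})$. Put $F=|u|^{2^*-\varepsilon}/(2^*-\varepsilon)$. Direct differentiation gives
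$$E\,Du=\operatorname{div}Y+\kappa n\varepsilon F+\mu wu^2,\tag{9}$$
where
$$Y=\Big(\frac{|\nabla u|^2}2-\frac{\mu u^2}{2|x|^2}-F\Big)X-Du\,\nabla u,\qquad w=\frac\kappa{|x|^2}-\frac{X\cdot x}{|x|^4}.$$
Integrate (9) against a cutoff $\chi=\chi_i\in C_c^\infty(B_i)$, radial about $\xi_i$ and equal to $1$ on $B(\xi_i,r)$. When $i=0$ we have $X=x$, so $|Y|/|x|\in L^1$ by Hardy's inequality. Cutting off near the origin at scale $s$ then costs at most $C\int_{|x|<2s}|Y|/|x|\to0$. So in all three cases we may integrate the divergence by parts. We now evaluate the three terms.

*The Hardy term.* If $i=0$, then $w=0$. If $i=1$, then $w$ is bounded on $B_1$. Since $U\in L^2$, (5) and Lemma 5 give $\int_{B_1}u^2\le C(\delta_1^2+\varepsilon)$. By (2),
$$\mu\int\chi wu^2=O\big(|\mu|\,\varepsilon^{2/(N-2)}\big)=o(\varepsilon).$$

*The nonlinear term.* We have $u-s_iU_i\to0$ in $L^{2^*}(B_i)$. Also $U_i^\varepsilon\to1$ uniformly on $B_i$, since $c\sqrt\varepsilon\le U_i\le C/\sqrt\varepsilon$ there. Hence $\int\chi F\to b_2$.

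*The divergence term.* By (4) and Lemma 5, on the annulus $r<|x-\xi_i|<2r$,
$$u=C_0\sqrt\varepsilon\,h+o(\sqrt\varepsilon)\ \text{ in }H^1,\qquad h=\sum_js_j\lambda_j^nG(\cdot,\xi_j).$$
In particular, $|\mu|u^2+F$ has integral $o(\varepsilon)$ over this annulus. Altogether,
$$\frac P\varepsilon=C_0^2\,\mathcal B(h)+\kappa nb_2+o(1),\qquad\mathcal B(v):=\int\nabla\chi\cdot\Big(Dv\,\nabla v-\frac12|\nabla v|^2X\Big).\tag{10}$$

It remains to compute $\mathcal B(h)$. In $B_i$ write $h=s_i\lambda_i^n\Phi+h_i$, with $\Phi=|x-\xi_i|^{-2n}$ and $h_i$ harmonic. We have $\mathcal B(\Phi)=0$: the integrand vanishes identically for a dilation, and is odd about $\xi_i$ for the translation.

Modify $\Phi$ inside $B(\xi_i,r)$ to a smooth radial function. This changes neither $\mathcal B(\Phi)$ nor $\mathcal B(h)$. Comparing fluxes at infinity gives $-C_0\int\Delta\Phi=\int U^p$. For smooth $v$, integration by parts gives $\mathcal B(v)=-\int\chi\,\Delta v\,Dv$. Since $Dh_i$ is harmonic and $\Delta\Phi$ is radial, the mean value property yields
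$$C_0^2\,\mathcal B(h)=-C_0^2s_i\lambda_i^n\int\Delta\Phi\;Dh_i=2b_1s_i\lambda_i^n\,(Dh_i)(\xi_i).$$

On the other hand, differentiating $\Psi$ and using the symmetry of $G$ and $H$,
$$-\lambda_i\partial_{\lambda_i}\Psi=2nb_1s_i\lambda_i^nh_i(\xi_i)+nb_2,\qquad-\nabla_{\xi_i}\Psi=2b_1s_i\lambda_i^n\nabla h_i(\xi_i).$$
So (10) says that $P_{i0}/\varepsilon\to-\lambda_i\partial_{\lambda_i}\Psi$ and $P_{11}/\varepsilon\to-\partial_{\xi_{1,1}}\Psi$. By rotational symmetry, $\nabla f_k=(\partial_{\lambda_0}\Psi,\ k\partial_{\lambda_1}\Psi,\ k\partial_{\xi_{1,1}}\Psi)$. ∎

### Step 4. Conclusion

Take $K$ so small that $q^*$ is the only critical point of $f_k$ in $K$. For small $\varepsilon$, Lemma 6 shows that $M_\varepsilon$ has the same nonzero degree on $K$ as $\nabla f_k$. So it has a zero $q_\varepsilon$, and $q_\varepsilon\to q^*$. By (8), the corresponding $\Gamma$-invariant functions $\pm u_\varepsilon$ solve (1).

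The harmonic function $\sum s_iU_i-W$ has the same boundary values as $\sum s_i(1-\chi_i)U_i$, which is $O(\sqrt\varepsilon)$ in $C^1$. By Dirichlet's principle and (4),
$$u_\varepsilon=\sum s_iU_i+O(\sqrt\varepsilon)\quad\text{in }H^1(\Omega).$$

Finally we replace $U_0$ by the Hardy bubble. Put $\sigma_\varepsilon=\delta_0^\theta$. Then $T_0V_{\mu,\sigma_\varepsilon}=V_{\mu,1}$, and $\sigma_\varepsilon/\delta_0\to1$ because $\mu\log\varepsilon\to0$. For $\frac12\le\theta\le2$,
$$|\nabla V_{\mu,1}(y)|\le C|y|^{-N/2}\min(|y|,|y|^{-1})^{n/2}\in L^2(\mathbb R^N).$$
By dominated convergence, $\|V_{\mu,\sigma_\varepsilon}-U_0\|=\|V_{\mu,1}-U\|\to0$. This proves (3) and Theorem 1. ∎

## 3. The ball: proof of Theorem 2

### Reduction to one variable

In the unit ball, $H(x,y)=(1-2x\cdot y+|x|^2|y|^2)^{-n}$. Put $z=t^2$ and $a_i=(2b_1/b_2)^{1/2}\lambda_i^n$. Up to an additive constant,
$$f_k/b_2=\tfrac12\big(a_0^2+2k\tau a_0a_1+k\gamma a_1^2\big)-\log a_0-k\log a_1 .$$
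Here, with $\omega$ running over the $k$-th roots of unity,
$$\tau=z^{-n}-1,\qquad\gamma=A-dz^{-n},\qquad A=\sum_\omega|1-\omega z|^{-2n},\qquad d=\sum_{\omega\ne1}|1-\omega|^{-2n}.$$
With primes denoting $d/dz$, define
$$\beta=\frac{z^{n+1}A'}{2n},\qquad\rho=-\frac{\gamma'}{2\tau'}=\frac d2+\beta,\qquad J=\rho^2+(k-1)\tau\rho-\gamma.$$

Writing $c_\omega=|1-\omega|^2$, we have
$$\gamma=(1-z)^{-2n}-\sum_{\omega\ne1}(c_\omega z)^{-n}\Big[1-\Big(1+\frac{(1-z)^2}{c_\omega z}\Big)^{-n}\Big].\tag{11}$$
Each summand is positive and decreasing. Hence
$$\gamma\le(1-z)^{-2n},\qquad\rho\ge z^{n+1}(1-z)^{-2n-1}>0.\tag{12}$$
Thus $J\to+\infty$ as $z\to1$. Also $J\to+\infty$ as $z\to0$, since $\gamma\to-\infty$ there.

We eliminate $a_0,a_1$ as in [BDP]. The equations $\partial_{a_0}f_k=\partial_{a_1}f_k=0$ imply that $m=a_0/a_1$ satisfies $m^2+(k-1)\tau m=\gamma$. In particular, they force $\gamma>0$.

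Where $\gamma>0$, the function $f_k/b_2$ is coercive in $(\log a_0,\log a_1)$ and has positive definite Hessian in these variables. Its minimum value $\nu(z)$ satisfies
$$\nu'=k|\tau'|a_1^2(\rho-m)=\frac{k|\tau'|a_1^2}{\rho+m+(k-1)\tau}\,J .$$
At a zero of $J$ we have $\gamma>0$. So critical points of $f_k$ correspond bijectively to zeros of $J$.

At such a point, $\nu''$ is the Schur complement of the positive definite block of the Hessian, and it has the sign of $J'$. It therefore suffices to show that $J$ has exactly two zeros, with $J'<0$ at one and $J'>0$ at the other.

### $J$ is negative at $z=3/10$

For $k=2,3$, the terms of $A$ with $\omega\ne1$ are positive and decreasing. So $A\ge(1-z)^{-2n}$ and $\beta\le z^{n+1}(1-z)^{-2n-1}$. Also $d=4^{-n}$ for $k=2$, and $d=2\cdot3^{-n}$ for $k=3$.

At $z=3/10$ this gives $\rho<1$, hence $J<(k-1)z^{-n}\rho-\gamma$. Therefore
$$(1-z)^{2n}J<\begin{cases}\frac32\left(\frac{49}{120}\right)^n-\frac47,&k=2,\\[4pt]4\left(\frac{49}{90}\right)^n-\frac17,&k=3.\end{cases}$$
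The first bound is negative for $n\ge2$. The second is negative for $n\ge\frac{11}2$, that is, for $N\ge13$, because $(90/49)^{11}>(11/6)^{11}>28^2$.

### $J'$ vanishes only once

Like [RVW], we use a power series. Let $\Theta=z\,d/dz$. Let $\mathcal C$ be the class of smooth positive functions $\varphi$ on $(0,1)$ for which $\Theta\log\varphi$ is nonnegative and nondecreasing. It is closed under products and nonnegative powers. By Cauchy–Schwarz, it contains every nonzero convergent power series with nonnegative coefficients.

Since $n\ge k$, it also contains $(1-z^n)/(1-z^k)$. Indeed, $\Theta\log$ of this function tends to $0$ as $z\to0$, and
$$\Theta^2\log(1-z^a)=-\frac{a^2}{4\sinh^2(\frac a2\log z)}$$
is increasing in $a>0$.

The series $\sum_j\pi_jw^j=(1+w+\dots+w^{k-1})^2(1-w)^{2-n}$ has nonnegative coefficients, and
$$(1-z^k)^4A=\sum_\omega\Big|\sum_j\pi_j\omega^jz^j\Big|^2=k\sum_{i\equiv j\ (\mathrm{mod}\ k)}\pi_i\pi_jz^{i+j}=:\tilde A.$$
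Hence $(1-z^k)^4\Theta A=\Theta\tilde A+4kz^k\tilde A/(1-z^k)$ has nonnegative coefficients, so $(1-z^k)^4\beta\in\mathcal C$. It follows that
$$(1-z^n)^c\beta=(1-z^k)^4\beta\cdot\Big(\frac1{1-z^k}\Big)^{4-c}\Big(\frac{1-z^n}{1-z^k}\Big)^c\in\mathcal C\qquad(0\le c\le4).\tag{13}$$

Using $\gamma'=-2\rho\tau'$, we find $J'=(2\rho+(k-1)\tau)\beta'+(k+1)\rho\tau'$. Equivalently,
$$\frac{\Theta J}{\tau\beta}=\frac{2\rho}\tau\,\Theta\log\beta+(k-1)\,\Theta\log\big(\tau^{\frac{k+1}{k-1}}\beta\big)-\frac{(k+1)nd}{2(1-z^n)\beta}.$$
Apply (13) with $c=0$, $c=\frac{k+1}{k-1}$ and $c=1$, respectively. It shows that all three terms, with their signs, are nondecreasing, and that the first is strictly increasing.

So $J'$ vanishes only at the minimum point of $J$, where $J<0$. Hence $J$ has exactly two zeros $z_1<\frac3{10}<z_2$, and $J'(z_1)<0<J'(z_2)$. They give nondegenerate critical points of Morse index $1$ and $0$. Both are stable, and Theorem 1 applies with $\Gamma\supset O(N-2)$. ∎

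## 4. Proof of Theorem 3

**Necessity of $\nabla f_k(q^*)=0$.** Steps 1–3 did not use that $q^*$ is critical. By the estimates in Step 4, (3) gives $\|u_\varepsilon-W_{q_\varepsilon}\|\to0$ for some $q_\varepsilon=(\lambda_0,\lambda_1,t)\to q^*$. We adjust the parameters so that Lemma 5 applies.

For small $\varsigma=(\varsigma_0,\dots,\varsigma_3)\in\mathbb R^4$, put
$$q=(\lambda_0e^{\varsigma_0},\ \lambda_1e^{\varsigma_1},\ t+\delta_\varepsilon\varsigma_2).$$
Let $\tilde u$ be $u_\varepsilon$ composed with the rotation of $x'$ by the angle $\delta_\varepsilon\varsigma_3/t$, and put $\phi=\tilde u-W_q$. With the rescalings belonging to $q$, we have $T_iW_q\to s_iU$ and
$$T_0\tilde u\to e^{n\varsigma_0}U(e^{\varsigma_0}y),\qquad T_1\tilde u\to-e^{n\varsigma_1}U\big(e^{\varsigma_1}y+(\varsigma_2,\varsigma_3,0,\dots,0)\big)$$
in $H^1_{\rm loc}$, uniformly in $\varsigma$. So the maps
$$\varsigma\mapsto\Big(\int e_{00}\phi,\ -\int e_{10}\phi,\ -\int e_{11}\phi,\ -\int e_{12}\phi\Big)$$
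converge uniformly to a map of the form $\varsigma+O(|\varsigma|^2)$. By degree theory they have zeros $\varsigma_\varepsilon\to0$.

For this choice, $\|\phi\|\to0$, and $Q\phi=0$ by the assumed symmetries. Since $S(\tilde u)=0$, the function $\phi$ is the one in Lemma 5, and $E=0$. Thus $M_\varepsilon(q)=0$, and Lemma 6 gives $\nabla f_k(q^*)=0$.

**The ball with $k\ge4$.** The reduction to $J$ in Section 3 holds for every $k\ge2$, so it suffices to prove $J>0$.

If $z\le\frac4{15}$, the two roots $\omega=e^{\pm2\pi\mathrm i/k}$ satisfy $c_\omega z\le2z\le(1-z)^2$. Their summands in (11) are each at least $\frac12(1-z)^{-2n}$. So $\gamma\le0$ and $J>0$.

If $z\ge\frac4{15}$, then (12) and $n\ge2$ give
$$(k-1)\tau\rho\ge3z(1+z)(1-z)^{-2n}\ge\tfrac{76}{75}(1-z)^{-2n}>\gamma .$$
Again $J>0$. ∎
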